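\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\Z}{\mathbb Z}

\title{$C_5$ fields have cohomological $3$-dimension at most $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
A field is called $C_n$ if every form of degree $d$ in more than $d^n$ variables over it has a non-trivial zero.
In \cite[II, \S4.5]{serre}, J.-P. Serre asked whether such a field has cohomological dimension at most $n$.
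The answer is yes for $n \le 2$, by work of Merkurjev and Suslin, and at the prime $2$, by the Milnor conjecture.
At odd primes the question is open; see \cite{gambardella-kartas} for a recent account.

The best bounds I know of are due to Krashen and Matzri \cite{krashen-matzri}.
They attach to a symbol modulo an odd prime $\ell$ a form of degree $\ell$ which can only have a zero if the symbol vanishes, doubling the number of variables with each new entry of the symbol.
For a $C_n$ field $F$ with $n \ge 3$ this gives $\cd_\ell F \le \lceil (n-2)\log_2 \ell \rceil + 1$.
They also answer Serre's question for $\ell=3$ and $n \le 4$.
In the next case, $\ell = 3$ and $n=5$, doubling yields $216$ variables where $244$ are needed.

In this note we settle that case: \emph{every $C_5$ field $F$ satisfies $\cd_3 F \le 5$.}
The main point is that three entries of a symbol can be used to multiply the number of variables by $9$ instead of $8$.
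This works at every odd prime and lowers the growth rate of the general bound.
We obtain
\[ \cd_3 F \le \lfloor 3n/2 \rfloor - 2 \quad (n \ge 4) \qquad\text{and}\qquad \cd_\ell F \le \lceil \tfrac32 (n-2) \log_3 \ell \rceil + 2 \quad (n \ge 2), \]
where $\frac32\log_3 \ell = 0.946\ldots \cdot \log_2 \ell$.
There are corresponding results for the properties $C_n^q$ of Kato and Kuzumaki \cite{kato-kuzumaki}.

This falls short of answering Serre's question in general.
In particular our bound still grows with $\ell$, and the cases $(\ell,n) = (3,6)$ and $(5,3)$ are left open.

\subsection*{Notation}
We fix an odd prime $\ell$.
In \S\ref{sec:forms} all fields are extensions of a field $F$ of characteristic $\ne \ell$ with a chosen primitive $\ell$-th root of unity.
We put $H^*(L) = H^*(L,\Z/\ell)$, write $(a) \in H^1(L)$ for the Kummer class of $a \in L^\times$, and call the cup product $(a_1, \dots, a_m) = (a_1)\cdots(a_m)$ a symbol of length $m$.
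Since $\ell$ is odd, $(-1) = 0$ and $(a,a)=0$.

A field is \emph{special} if the degree of each of its finite extensions is a power of $\ell$.
A special field is perfect, and quadratic polynomials split over it.
Every field $L$ has a special algebraic extension $L'$ such that $H^*(L) \to H^*(L')$ is injective.

\section{Splitting forms} \label{sec:forms}
We say that a form $f$ over $F$ \emph{splits} a class $\beta \in H^*(F)$ if $\beta_L = 0$ for every field $L/F$ over which $f$ has a non-trivial zero.
Our bounds come from the following constructions.

\begin{theorem} \label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $f$ be a form of degree $\ell$ on an $F$-vector space $V$ of dimension $\ge 2$, and suppose that $f$ splits $\beta$.
Let $a_1,a_2,c \in F^\times$ and put $a_3=1$.
Then the form
\[ \Phi = \sum_{i=1}^3 a_i^2 f(x_i) + \sum_{1 \le i<j \le 3} a_ia_j \bigl(c f(y_{ij}) + c^{-1} f(y'_{ij})\bigr) \]
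on $V^9$ splits $\beta \cdot (a_1,a_2,c)$.
\item Let $\ell=3$. Every symbol of length $6$ is split by a cubic form in $244$ variables.
\end{enumerate}
\end{theorem}

\begin{remark}
The idea of replacing the eight vertices of a cube by nine points of $\Z^3$ (here, the exponents of $a_1,a_2,c$ in $\Phi$) is borrowed from Elsholtz's lower bound for the Erd\H{o}s--Ginzburg--Ziv constants \cite{elsholtz} and its interpretation through hollow polytopes by Zakharov \cite{zakharov}.
No result of those papers is needed below.
\end{remark}

\begin{remark}
The norm of an Albert algebra has $27$ variables and splits a symbol of length $3$.
Thus (1) yields exactly $3^5$ variables for a symbol of length $6$, which is one too few.
To prove (1) we read $\Phi = 0$ as the equation of a conic through the point $(a_1:a_2:a_3)$, and examine the points of this conic on the three coordinate lines.
The extra variable in (2) affects only one of these lines, where it changes a four-term equation into one of the shape
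\[ u_1 r + u_2 r^{-1} + u_3 c + u_4 c^{-1} + u_5 = 0. \]
In the variables $(r,c)$ this is a curve of genus one, to which our method does not apply.
However, exponents only matter modulo $3$.
On replacing the exponents $-1$ by $2$ we again find a conic.
\end{remark}

We begin with three lemmas.
The first contains the doubling step of \cite{krashen-matzri}.

\begin{lemma} \label{lemm:double}
Let $f$ be a form of degree $\ell$ on $V$ which splits $\beta$.
\begin{enumerate}
\item If $x, y \in V_L$ and $f(x)f(y) \ne 0$, then $\beta \cdot (f(x)/f(y)) = 0$ in $H^*(L)$.
\item For $c \in F^\times$, the form $f(x) + cf(y)$ splits $\beta\cdot(c)$.
\item For $r,s \in F^\times$, the form $rf(x) + r^{-1}f(x') + sf(y) + s^{-1}f(y')$ splits $\beta \cdot (r,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $L$ is special.
If $x$ and $y$ are proportional, then $f(x)/f(y)$ is an $\ell$-th power.
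Otherwise consider the monic polynomial $f(x+ty)/f(y) \in L[t]$.
If $\theta$ is a root, then $x + \theta y$ is a non-trivial zero of $f$, so $\beta_{L(\theta)} = 0$.
The projection formula gives $\beta \cdot (N_{L(\theta)/L}\theta) = 0$.
Up to sign, the constant term $f(x)/f(y)$ is a product of such norms.

(2) Let $(x,y)$ be a non-trivial zero over $L$.
If $f$ is isotropic over $L$ then $\beta_L=0$.
If not, then $f(x)$ and $f(y)$ are both non-zero, $c = -f(x)/f(y)$, and (1) applies.

(3) Apply (2) with $c = rs$ and then with $c=r/s$, and divide the resulting form by $r$.
It remains to note that $(rs,r/s) = -2(r,s)$.
\end{proof}

\begin{lemma} \label{lemm:generic}
Let $\Phi$ be a non-zero form on a vector space $W$ and let $\alpha \in H^*(F)$.
Let $Z \subset W$ be a finite union of linear subspaces containing no geometric component of the hypersurface $\Phi=0$.
Suppose that $\alpha_L=0$ whenever $L$ is special and $\Phi$ has a non-trivial zero over $L$ which is either singular or outside $Z$.
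Then $\Phi$ splits $\alpha$.
\end{lemma}
\begin{proof}
By passing to a special extension, the hypothesis holds for all fields $L$.
So let $v$ be a smooth zero over $L$, and let $L'$ be the function field of the component of the hypersurface through $v$.
The generic point of this component is a non-trivial zero outside $Z$, so $\alpha_{L'}=0$.
Local parameters at $v$ embed $L'$ into an iterated Laurent series field over $L$.
Hence $H^*(L) \to H^*(L')$ is injective.
\end{proof}

The next lemma rests on a familiar principle: on a plane curve, the tame symbols of the coordinate functions are read off from the edges of the Newton polygon (see e.g. \cite{rodriguez-villegas}).

\begin{lemma} \label{lemm:conic}
Let $L$ be special, let $\gamma \in H^*(L)$, and let $q(X_1,X_2,X_3)$ be a quadratic form over $L$ in which each $X_i^2$ has non-zero coefficient.
Suppose that $\gamma \cdot (\rho) = 0$ for every root $\rho \in L$ of
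\[ q(t,1,0), \qquad q(t,0,1) \qquad\text{or}\qquad q(0,t,1). \]
If $a,b \in L^\times$ and $q(a,b,1)=0$, then $\gamma\cdot(a,b)=0$.
\end{lemma}
\begin{proof}
The conic $q=0$ is either smooth or, $L$ being special, a union of lines defined over $L$.
Thus $P = (a:b:1)$ lies on a reduced component $C \cong \mathbb P^1_L$.
Put
\[ \xi = \gamma \cdot (X_1/X_3, X_2/X_3) \in H^*(L(C)). \]
This class is unramified away from the coordinate lines.

Let $Q$ be a point of $C$ on the line $X_k=0$, and let $i<j$ be the other two indices.
Then $Q$ is $L$-rational.
By our assumption on the coefficients, $X_i/X_j$ is a unit at $Q$, and its value $\rho$ is a root of one of the three polynomials above.
We have $\xi = \pm\gamma\cdot(X_i/X_j, X_k/X_j)$.
Over the completion of $L(C)$ at $Q$, Hensel's lemma gives $(X_i/X_j) = (\rho)$, and so $\xi$ vanishes there.

Consequently $\xi$ is unramified on all of $\mathbb P^1_L$, and therefore comes from $H^*(L)$ \cite[Part I, \S9]{GMS}.
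There is at least one point $Q$ as above, and $H^*(L)$ injects into the cohomology of the completion at $Q$.
Hence $\xi=0$.
Now evaluate at $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
\textbf{Proof of (1).}
We apply Lemma \ref{lemm:generic}, with $Z$ the union of the three subspaces $x_i=0$.
These have codimension $\ge 2$.
Thus let $L$ be special, and consider a non-trivial zero of $\Phi$ over $L$.
We may assume that $f$ is anisotropic over $L$, as otherwise $\beta_L=0$.
By Euler's formula, $f$ vanishes on each of the nine components of a singular zero.
So our zero is not singular, and we may assume that $x_1,x_2,x_3 \ne 0$.

Put $b_{ij} = cf(y_{ij}) + c^{-1}f(y'_{ij}) \in L$ and
\begin{equation} \label{eq:conic}
q = \sum_i f(x_i)X_i^2 + \sum_{i<j} b_{ij}X_iX_j.
\end{equation}
Then $q(a_1,a_2,1)=0$.
Each root $\rho$ as in Lemma \ref{lemm:conic} is non-zero and satisfies
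\[ \rho f(x_i) + \rho^{-1}f(x_j) + cf(y_{ij}) + c^{-1}f(y'_{ij}) = 0 \]
for some $i<j$.
By Lemma \ref{lemm:double}(3), applied over $L$, we get $\beta\cdot(c,\rho)=0$.
Lemma \ref{lemm:conic} with $\gamma = \beta\cdot(c)$ now shows that $\beta\cdot(c,a_1,a_2)$ vanishes over $L$.

\textbf{Proof of (2).}
From now on $\ell=3$.
Write the given symbol as $\beta\cdot(a_1,a_2,c)$, with $\beta = (d_1,d_2,d_3)$.

\textbf{Step 1:}
We recall the first Tits construction; see \cite{mccrimmon}, which allows any characteristic, or \cite[\S\S38--39]{KMRT}.
Let $A$ be the symbol algebra of degree $3$ with class $(d_1,d_2)$.
The $27$-dimensional space $J = A^3$ carries the cubic form
\[ N(v_0,v_1,v_2) = \Nrd(v_0) + d_3\Nrd(v_1) + d_3^{-1}\Nrd(v_2) - \Trd(v_0v_1v_2). \]
There are a quadratic map $x \mapsto x^\#$ and a symmetric bilinear form $T$ on $J$ such that, over every extension of $F$,
\begin{equation} \label{eq:albert}
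N(x+y) = N(x) + T(x^\#,y) + T(x,y^\#) + N(y), \qquad x^{\#\#} = N(x)x, \qquad N(x^\#) = N(x)^2.
\end{equation}
Moreover, if $N$ is isotropic over $L$, then $d_3 \in \Nrd(A_L^\times)$.

The form $\Nrd$ splits $(d_1,d_2)$, because a central simple algebra of prime degree with zero divisors is split.
Applying Lemma \ref{lemm:double}(1) to $\Nrd$, we see that $N$ splits $\beta$.
Since $N$ represents $1$, the same lemma applied to $N$ yields
\begin{equation} \label{eq:values}
\beta\cdot(N(x)) = 0 \quad\text{for all $x \in J_L$ with $N(x) \ne 0$.}
\end{equation}
In the remaining steps $L$ is a special field, over which we want to show that some multiple of $\beta$ vanishes.
We may therefore always assume that $N$ is anisotropic over $L$.

\textbf{Step 2:}
Let $x,y \in J_L$ be non-zero, $z \in L$ and $\rho \in L^\times$.
We claim that
\[ \rho N(x) + \rho^{-1}N(y) + z^3 - zT(x,y) = 0 \quad\text{implies}\quad \beta\cdot(\rho)=0. \]
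Put $\tau = T(x,y)$, $\nu = N(x)N(y)$ and $w = \rho N(x)$.
The equation becomes
\begin{equation} \label{eq:w}
w + \nu/w + z^3 - z\tau = 0,
\end{equation}
and by \eqref{eq:values} it suffices to prove that $\beta\cdot(w)=0$.
From \eqref{eq:albert} we obtain
\[ N\bigl(tx^\# - N(x)y\bigr) = N(x)^2p(t), \qquad\text{where}\qquad p(t) = t^3 - \tau t^2 + T(x^\#,y^\#)t - \nu. \]

Suppose first that $p$ has a root $\lambda \in L$.
As $N$ is anisotropic, $N(x)y = \lambda x^\#$.
Hence $p = (t-\lambda)^3$, so that $\tau = 3\lambda$ and $\nu = \lambda^3$.
Let $s_1,s_2 \in L$ be the roots of $t^2+zt+\lambda$.
Then $s_1^3+s_2^3 = -z^3+z\tau$ and $s_1^3s_2^3 = \nu$.
By \eqref{eq:w}, $w$ is equal to $s_1^3$ or $s_2^3$, and so $(w)=0$.

Now suppose that $p$ is irreducible, and let $E = L(\theta)$ be generated by a root.
This extension is cyclic, because $L$ is special.
Since $x^\# \ne 0$ and $\theta \notin L$, the vector $\theta x^\# - N(x)y$ is a non-trivial zero of $N$.
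Thus $\beta_E=0$.
Consider the cyclic algebra $E \oplus Eu \oplus Eu^2$ with $u^3=w$.
Number the conjugates $\theta_1,\theta_2,\theta_3$ of $\theta$ suitably.
Then the non-zero element $z + u + \theta u^{-1}$ has reduced norm
\[ \det\begin{pmatrix} z & 1 & \theta_1/w \\ \theta_2 & z & 1 \\ w & \theta_3 & z \end{pmatrix} = z^3 + w + \nu/w - z\tau = 0. \]
So the algebra is split, which means that $w$ is a norm from $E$.
The projection formula gives $\beta\cdot(w)=0$.

\textbf{Step 3:}
Let $r,s$ be non-zero elements of an extension of $F$.
We claim that, over this extension, the cubic form
\[ H_{r,s} = rN(x) + r^{-1}N(x') + sN(y) + s^{-1}N(y') + z^3 - zT(x,x') - zT(y,y') \]
in $x,x',y,y' \in J$ and a scalar variable $z$ splits $\beta\cdot(r,s)$.
We use Lemma \ref{lemm:generic}, with $Z$ the locus where one of $x,x',y,y',z$ is zero.
This is allowed, since $H_{r,s}$ is not divisible by $z$.

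Consider first a non-trivial singular zero.
Euler's formula in the variables $x$, and then in $x'$, gives
\[ 3rN(x) = zT(x,x') = 3r^{-1}N(x'). \]
If $(x,x') \ne (0,0)$, it follows that both vectors are non-zero and that $r^2 = N(x')/N(x)$.
Then $\beta\cdot(r)=0$ by \eqref{eq:values}.
In the same way $\beta\cdot(s)=0$ if $(y,y') \ne (0,0)$.
One of these cases occurs, for otherwise also $z^3=0$.

Next consider a zero for which $x,x',y,y',z$ are all non-zero.
Put
\begin{align*}
q = {}& r^{-3}N(x')X_1^2 + s^{-3}N(y')X_2^2 + z^3X_3^2 \\
 &+ \bigl(N(x) - r^{-1}zT(x,x')\bigr)X_1X_3 + \bigl(N(y) - s^{-1}zT(y,y')\bigr)X_2X_3.
\end{align*}
Then $q(r,s,1) = H_{r,s}(x,x',y,y',z) = 0$, and the coefficients of the squares are non-zero.
We check the remaining hypothesis of Lemma \ref{lemm:conic} for $\gamma=\beta$.
If $q(\rho,1,0)=0$, then $\rho^2 = -(r/s)^3N(y')/N(x')$, and $\beta\cdot(\rho)=0$ by \eqref{eq:values}.
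The equation $q(\rho,0,1)=0$ can be written as
\[ \rho N(x) + \rho^{-1}N(x'') + z^3 - zT(x,x'') = 0, \qquad\text{with } x'' = (\rho/r)x'. \]
So it implies $\beta\cdot(\rho)=0$ by Step 2.
The equation $q(0,\rho,1)=0$ is treated symmetrically.
Hence $\beta\cdot(r,s)=0$.

\textbf{Step 4:}
Let $\Phi$ be the form of (1) for $f=N$, and put
\[ \Psi = \Phi + a_1a_2\bigl(z^3 - zT(x_1,x_2) - zT(y_{12},y'_{12})\bigr). \]
This is a cubic form in $9\cdot 27+1 = 244$ variables.
We show that it splits $\beta\cdot(a_1,a_2,c)$, using Lemma \ref{lemm:generic} with $Z$ the union of the three subspaces $x_i=0$.

Consider first a non-trivial singular zero.
The vectors $x_3,y_{13},y'_{13},y_{23},y'_{23}$ do not occur in the added term.
By Euler's formula they are zeros of $N$, hence they vanish.
The equation $\Psi=0$ thus reduces to
\[ H_{a_1/a_2,\,c}(x_1,x_2,y_{12},y'_{12},z) = 0. \]
By Step 3 we have $\beta\cdot(a_1/a_2,c)=0$ over $L$.
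This suffices, since $(a_1,a_2,c) = (a_1/a_2,a_2,c)$.

Finally consider a zero with $x_1,x_2,x_3 \ne 0$.
Define $q$ by \eqref{eq:conic}, with $b_{13}$ and $b_{23}$ as before, but with
\[ b_{12} = cN(y_{12}) + c^{-1}N(y'_{12}) + z^3 - zT(x_1,x_2) - zT(y_{12},y'_{12}). \]
Then $q(a_1,a_2,1)=0$.
The roots $\rho$ of $q(t,0,1)$ and $q(0,t,1)$ satisfy $\beta\cdot(c,\rho)=0$, as in the proof of (1).
The same holds for a root $\rho$ of $q(t,1,0)$ by Step 3, because
\[ \rho^{-1}q(\rho,1,0) = H_{\rho,c}(x_1,x_2,y_{12},y'_{12},z). \]
We conclude by Lemma \ref{lemm:conic} with $\gamma = \beta\cdot(c)$.
\end{proof}

\section{Applications}
Now let $F$ be any field, and let $n,q \ge 0$.
Following \cite{kato-kuzumaki}, we say that $F$ is $C_n^q$ if the following holds.
For every finite extension $L/F$ and every projective hypersurface $X$ over $L$ defined by a form of degree $d$ in more than $d^n$ variables, the Milnor $K$-group $K_q^M(L)$ is generated by norms from the residue fields of the closed points of $X$.
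Finite extensions of $C_n$ fields are $C_n$ \cite{lang}, so $C_n$ implies $C_n^0$.

\begin{lemma} \label{lemm:cd}
Let $m \ge 2$.
Suppose that, over every field of characteristic $\ne \ell$ containing the $\ell$-th roots of unity, each symbol of length $m$ is split by a form of degree $\ell$ in more than $\ell^n$ variables.
Then every $C_n^q$ field $F$ satisfies $\cd_\ell F \le m+q-1$.
\end{lemma}
\begin{proof}
In characteristic $\ell$ we have $\cd_\ell F \le 1$ \cite[II, \S2.2]{serre}, so assume that the characteristic is not $\ell$.
Let $L/F$ be a finite extension containing the $\ell$-th roots of unity, and let $\alpha \in H^m(L)$ be a symbol.
The form splitting $\alpha$ defines a hypersurface $X$, and $\alpha$ vanishes over the residue field of each closed point of $X$.
By property $C_n^q$ and the projection formula, $\alpha$ annihilates the image of $K_q^M(L)$ in $H^q(L)$.
Thus all symbols of length $m+q$ over $L$ vanish.
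The norm residue theorem \cite{voevodsky} says that $H^{m+q}(L)$ is generated by such symbols, so this group is zero.

Let $F'$ be the fixed field of a pro-$\ell$ Sylow subgroup of the absolute Galois group of $F$.
It is a filtered union of fields $L$ as above, so $H^{m+q}(F')=0$.
Since its absolute Galois group is a pro-$\ell$ group, it follows that $\cd_\ell F = \cd_\ell F' \le m+q-1$ \cite[I, \S\S3.3, 4.1]{serre}.
\end{proof}

For $s = 3j+e$ with $j \ge 0$ and $e \in \{0,1,2\}$, put $g(s) = 9^j2^e$.

\begin{proposition} \label{prop:bounds}
Let $F$ be a $C_n^q$ field.
\begin{enumerate}
\item If $n \ge 4$, then $\cd_3 F \le \lfloor 3n/2 \rfloor - 2 + q$.
\item If $\ell$ is odd and $g(s) > \ell^{n-2}$, then $\cd_\ell F \le s+1+q$.
In particular, for $n \ge 2$,
\[ \cd_\ell F \le \lceil \tfrac32(n-2)\log_3\ell \rceil + 2 + q. \]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Applying Lemma \ref{lemm:double}(2) twice to the form $N$ of Step 1, we split any symbol of length $5$ by a cubic form in $108 > 3^4$ variables.
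By Theorem \ref{thm:main}(2), any symbol of length $6$ is split by a cubic form in $244>3^5$ variables.
Now apply Theorem \ref{thm:main}(1) $j$ times.
We find that symbols of length $5+3j$ are split by cubic forms in more than $3^{4+2j}$ variables, and those of length $6+3j$ by cubic forms in more than $3^{5+2j}$ variables.
Lemma \ref{lemm:cd} gives the claim for $n=4+2j$ and for $n=5+2j$, respectively.

(2) A symbol of length $2$ is split by the reduced norm of the corresponding symbol algebra, which has $\ell^2$ variables.
By Theorem \ref{thm:main}(1) and Lemma \ref{lemm:double}(2), a symbol of length $s+2$ is therefore split by a form of degree $\ell$ in $\ell^2g(s)$ variables.
The first claim follows from Lemma \ref{lemm:cd}.
For the second, note that $g(s) > 9^{(s-1)/3}$ and take $s = \lceil \frac32(n-2)\log_3\ell\rceil+1$.
\end{proof}

For example, $g(4) = 18$ shows that a $C_3$ field has $\cd_{17} \le 5$, whereas doubling gives the bound $6$.
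Taking $n=5$ in (1), we obtain the case of Serre's question announced in the introduction.

\begin{corollary}
Every $C_5^q$ field $F$ satisfies $\cd_3 F \le 5+q$.
In particular, every $C_5$ field has cohomological $3$-dimension at most $5$.
\end{corollary}

The bound $5$ is attained by $\mathbb C(t_1,\dots,t_5)$.

\end{document}
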